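\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}

\title{\textbf{Gaussian conditioned limit laws for inverted Brown--Resnick processes with a large spatial aggregate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inverted max-stable processes are a standard model for asymptotically independent spatial extremes. When an inverted Brown--Resnick process is conditioned to be large at one site, its norming functions fall outside the canonical Heffernan--Tawn family and its residuals are not Gaussian. We condition instead on a large spatial aggregate and obtain the limit law of the whole process. The result holds for any compact region in any dimension, for any weighting measure, and for a class of variograms containing every power variogram with exponent below two. The excess of the aggregate is exponential in the limit, the location function is asymptotically linear, the scale function is $x^{1/2}$, and the residual is a Gaussian generalised field independent of the excess. Its precision is a non-local Dirichlet form, given by the curvature of the exponent function at a unique most likely profile. For power variograms we also find the exponent of a stretched exponential factor in the tail of the aggregate. The proof rests on a variance inequality that does not deteriorate with the number of sites.
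\end{abstract}

\section{Introduction}

A river floods when the total rainfall over its catchment is large, and the cost of a heatwave accumulates over the area it covers. In such problems the variable that defines an extreme event is an aggregate
\[
R=\int_S X(s)\,\mu(ds)
\]
of a spatial process $X$ (Coles and Tawn, 1996; Richards et al., 2022), and we need to know what $X$ looks like when $R$ is large. Under asymptotic dependence the answer is a Pareto process (Dombry and Ribatet, 2015). Environmental data, however, often show dependence that weakens as the level rises. Wadsworth and Tawn (2012) proposed inverted max-stable processes for such data, and the theory of Pareto processes does not apply to them.

The main tool under asymptotic independence is the conditioned approach of Heffernan and Tawn (2004). Given that a conditioning variable takes a large value $x$, one seeks functions $a_s$ and $b_s$ for which $\{X(s)-a_s(x)\}/b_s(x)$ has a non-degenerate limit law $G$. Statistical models use the canonical family
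\begin{equation}\label{eq:canonical}
a_s(x)=\alpha(s)x,\qquad b_s(x)=x^{\beta},
\end{equation}
or a close variant, with a residual built from a Gaussian field (Wadsworth and Tawn, 2022).

Papastathopoulos and Tawn (2016) studied this approach for inverted max-stable processes, conditioning on one site. They showed that the bivariate distributions of inverted Smith and Brown--Resnick processes need a normalisation outside~\eqref{eq:canonical} and have reversed Gumbel limits. They pointed to the infinite-dimensional law $G$ as the remaining problem, and to the lack of closed forms beyond two sites as the obstacle. Wadsworth and Tawn (2022) observed that applications often have no natural conditioning site, and raised the question of functional convergence.

We derive the infinite-dimensional limit when the conditioning variable is the aggregate. Theorem~\ref{th:main} states that, for a broad class of inverted Brown--Resnick processes,
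\[
\left(R-u,\ \frac{X(\cdot)-a_{\cdot}(R)}{R^{1/2}}\right)\ \Big|\ R>u
\]
converges to an exponential variable and an independent Gaussian generalised field, with $a_s(x)/x\to\alpha(s)$. Thus the canonical family, to first order, and the Gaussian residual are both recovered. To our knowledge this is the first conditioned limit law for an inverted max-stable process given an aggregate over a continuum of sites.

For a fixed finite set of sites such a result is a matter of Laplace approximation. On a continuum there is no joint density, and the tail of $R$ departs from an exponential by a stretched exponential factor (Proposition~\ref{pr:tail}). We avoid expanding this tail. Instead we bound the variance of the residual from above by a log-concavity argument and from below by a Cram\'er--Rao argument. We then show that the two bounds agree, which forces the limit to be Gaussian.

Section~\ref{sec:model} defines the processes and gives a radial representation. Section~\ref{sec:results} states the limit theorems and the inequalities behind them. Section~\ref{sec:ext} discusses what remains open. All proofs, apart from a few short deductions, are in the Appendix.

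\section{Inverted Brown--Resnick processes}\label{sec:model}

\subsection{Definition and assumptions}

Let $S\subset\R^d$ be compact, let $U$ be a centred Gaussian process on $S$ with continuous paths, and put $W(s)=\exp[U(s)-\var\{U(s)\}/2]$. Let $\{(r_i,W_i)\}$ be a Poisson process on $(0,\infty)\times C(S)$ with intensity $dr\,\Pr(dW)$. We call its points storms. The inverted Brown--Resnick process is
\[
X(s)=\min_i r_i/W_i(s).
\]
It has unit exponential margins, and $1/X$ is the max-stable process of Brown and Resnick (1977) and Kabluchko et al.\ (2009).

Write $\mathcal U$ for the upper semicontinuous functions $f:S\to[0,\infty)$, and put $M_f=\max_s f(s)W(s)$. The exponent function $\ell(f)=E M_f$ is convex, non-decreasing and homogeneous of degree one. With $\theta_S=E\max W$,
\begin{equation}\label{eq:survivor}
\Pr(X\ge f)=e^{-\ell(f)},\qquad \max f\le \ell(f)\le\theta_S\max f .
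\end{equation}
We say that $f_k\to f$ in $\mathcal U$ if $\max f_kw\to\max fw$ for every positive continuous $w$. This is convergence of hypographs. The sets $\{f\le K\}$ are compact and metrisable, and $f_k\to f$ implies $\limsup f_k\le f$ pointwise (Molchanov, 2005, Section 5.3).

\begin{assumption}\label{as}
There are $H\in(0,1]$, $\nu\in(0,2H)$ and $C<\infty$ such that $E\{U(s)-U(s')\}^2\le C|s-s'|^{2H}$ and, for all sites $s_j$ and real $c_j$ with $\sum_j c_j=0$,
\begin{equation}\label{eq:rough}
\var\Big\{\sum_j c_jU(s_j)\Big\}\ge C^{-1}\int_{\R^d}\Big|\sum_j c_je^{i\xi\cdot s_j}\Big|^2(1+|\xi|)^{-d-2\nu}\,d\xi .
\end{equation}
\end{assumption}

Assumption~\ref{as} is in force throughout. The power variogram, proportional to $|s-s'|^{2H}$ with $0<H<1$, has spectral density proportional to $|\xi|^{-d-2H}$. It therefore satisfies the assumption with $\nu=H$, with or without geometric anisotropy. Mat\'ern models with smoothness $\nu<2$ are also covered. Stationarity is not required.

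The law of $X$ depends on $U$ only through its variogram. We therefore replace $U$ by $U-U(s_0)+U_0$, where $s_0\in S$ and $U_0$ is an independent standard normal variable. Then~\eqref{eq:rough} holds, with a new constant, without the restriction $\sum_j c_j=0$. We use the following standard consequences (Bogachev, 1998).

The finite-dimensional laws of $U$ are non-singular. For $\gamma<H$, the $\gamma$-H\"older norm of $\log W$ has all exponential moments. By the Cauchy--Schwarz inequality, the restriction to $S$ of any $g\in C_c^\infty=C_c^\infty(\R^d)$ lies in the Cameron--Martin space of $U$, and its norm $\|g\|_U$ is at most a constant times its Sobolev norm of order $d/2+\nu$. Hence $U$ has full support in $C(S)$. Finally, there is a centred normal variable $\hat g=\hat g(U)$, with variance $\|g\|_U^2$, such that
\begin{equation}\label{eq:CM}
E\,F(U+tg)=E\big[F(U)\exp\{t\hat g-t^2\|g\|_U^2/2\}\big].
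\end{equation}

\subsection{Radial representation of the aggregate}

Let $\mu$ be any finite non-zero Borel measure on $S$, and let $R=\int X\,d\mu$. Call a storm active if it attains the minimum $X(s)$ at some $s\in S$, and let $N$ be the number of active storms. The shape $\omega$ is the collection of pairs $(r_i/R,W_i)$ over the active storms. It determines $N$ and
\[
Y=X/R,\qquad L=\ell(Y).
\]

\begin{lemma}\label{le:radial}
$(i)$ If $S$ is partitioned into $k$ sets $S_j$ with $E\max_j(\sup_{S_j}W-\inf_{S_j}W)\le\epsilon$, then
\[
\Pr\{\ell(X)>v\}\le(v+1)^k\exp\{-(1-\epsilon)v+\theta_S\},\qquad v>0 .
\]
$(ii)$ We have $Ez^N<\infty$ for all $z>0$. There is a $\sigma$-finite measure $\rho$ such that $(R,\omega)$ has law $u^{N-1}e^{-uL}\,du\,\rho(d\omega)$, and the density $p(u)=\int u^{N-1}e^{-uL}\,d\rho$ of $R$ is finite for all $u>0$.
\end{lemma}

Part $(ii)$ is a gamma-type identity in the sense of M{\o}ller and Zuyev (1996), applied to the extremal functions of Dombry and Eyi-Minko (2013). It defines the law of the shape given $R=u$,
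\[
P_u(d\omega)=u^{N-1}e^{-uL}\rho(d\omega)/p(u),
\]
for every $u>0$. We write $E_u$ for the corresponding expectation, with $X=uY$.

\section{Conditional representations}\label{sec:results}

\subsection{Known representations}

Given $X(s^*)=x$, Papastathopoulos and Tawn (2016) found normings of the form
\[
a_s(x)=x\exp\{-\lambda_s(2\log x)^{1/2}+O(1)\},\qquad b_s(x)=a_s(x)/(\log x)^{1/2},
\]
where $\lambda_s^2=E\{U(s)-U(s^*)\}^2$. For the Smith process they report that the residuals at different sites are independent in the limit.

Related results for aggregates mostly concern finitely many variables. Richards and Tawn (2022) derive the tails of sums of two variables under several models of extremal dependence. Balkema and Embrechts (2007) obtain Gaussian--exponential limits for light-tailed densities with rotund level sets, conditioned on a remote half-space. The geometric models of Wadsworth and Campbell (2024) and Kakampakou and Wadsworth (2025) use a gamma law for a radial variable given its angle. On a continuum, Liu and Xu (2014) describe a smooth Gaussian field conditioned on a large exponential integral.

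\subsection{The location function and the excess}

By~\eqref{eq:survivor}, the cost of exceeding a profile $f$ is $\ell(f)$. The least cost of a unit aggregate is
\begin{equation}\label{eq:c}
c=\inf\Big\{\ell(f): f\in\mathcal U,\ \int f\,d\mu=1\Big\}.
\end{equation}

\begin{proposition}\label{pr:profile}
Problem~\eqref{eq:c} has a unique minimiser $\alpha$, and $\alpha>0$ $\mu$-almost everywhere. Every minimising sequence converges to $\alpha$ both in $\mathcal U$ and in $L^1(\mu)$.
\end{proposition}

\begin{proposition}\label{pr:first}
As $u\to\infty$, $p(u)=e^{-cu+o(u)}$ and $\Pr(R-u>x\mid R>u)\to e^{-cx}$ for $x>0$. For every $\epsilon>0$, the probability $P_u(L>c+\epsilon\text{ or }N>\epsilon u)$ tends to zero exponentially fast.
\end{proposition}

Hence, under $P_u$, $Y\to\alpha$ in probability in $\mathcal U$ and in $L^1(\mu)$. This is analogous to the limit shape of large Poisson cells (Hug et al., 2004). Since $\int|Y-\alpha|\,d\mu\le2$, the location function
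\[
a_s(x)=E_xX(s)
\]
satisfies $a_{\cdot}(x)/x\to\alpha$ in $L^1(\mu)$.

\subsection{The Gaussian residual}

Let $m$ be the probability measure $\alpha(s)\mu(ds)$, and write $m(g)=\int g\,dm$. The curvature of problem~\eqref{eq:c} at its solution is
\begin{equation}\label{eq:energy}
\cE(g)=\frac{d^2}{dt^2}\Big|_{t=0}\log\frac{\ell(\alpha e^{tg})}{\int\alpha e^{tg}\,d\mu}
=c^{-1}E\big\{M_\alpha(\hat g^2-\|g\|_U^2)\big\}-m(g^2)\ \ge 0,\qquad g\in C_c^\infty .
\end{equation}
The second expression follows from~\eqref{eq:CM}, because the first derivative vanishes at $t=0$.

Let $\mathcal H$ be the space of bounded Borel functions on $S$ that are continuous $\mu$-almost everywhere. It contains the indicator of every subregion whose boundary is $\mu$-null. For $h\in\mathcal H$ put
\[
\sigma^2(h)=\sup_{g\in C_c^\infty}\{2\cov_m(h,g)-\cE(g)\},\qquad
Z_R(h)=\int h(s)\,\frac{X(s)-a_s(R)}{R^{1/2}}\,\mu(ds).
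\]

\begin{theorem}\label{th:main}
The functional $\sigma^2$ is a finite quadratic form on $\mathcal H$, which vanishes only on functions that are $\mu$-almost everywhere constant. Let $Z$ be the centred Gaussian process, linear in $h$, with $\var Z(h)=\sigma^2(h)/c$. Then, as $u\to\infty$, the finite-dimensional distributions of $Z_R$ given $R=u$ converge to those of $Z$. Moreover, for $x>0$ and $h_1,\dots,h_k\in\mathcal H$,
\begin{equation}\label{eq:limit}
\lim_{u\to\infty}\Pr\{R-u>x,\ Z_R(h_j)\le z_j,\ j=1,\dots,k\mid R>u\}=e^{-cx}G(z_1,\dots,z_k)
\end{equation}
at all continuity points of the distribution function $G$ of $\{Z(h_j)\}$. Under either conditioning, $Z_R$ also converges in law in the Sobolev space $H^{-r}(\R^d)$ for every $r>d/2$.
\end{theorem}

\begin{corollary}
Let $S$ be a sphere, let $\mu$ be its uniform probability measure, and let the variogram be isotropic. Then $\alpha\equiv1$, $c$ is the extremal coefficient $\theta_S$, and limit~\eqref{eq:limit} holds with the exactly canonical norming $a_s(x)=x$, $b_s(x)=x^{1/2}$.
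\end{corollary}

Indeed, $\alpha$ is rotation invariant by uniqueness. Also $a_s(x)$, which is continuous in $x$, does not depend on $s$ and integrates to $x$.

\subsection{The tail of the aggregate}

\begin{proposition}\label{pr:tail}
If $\nu=H$ and $\mu$ has a bounded Lebesgue density, then as $u\to\infty$
\[
\Pr(R>u)=\exp\big\{-cu+u^{d/(d+H)+o(1)}\big\}.
\]
\end{proposition}

For a planar region and a linear variogram the exponent is $4/5$. No gamma law with a fixed shape parameter is therefore tail equivalent to the aggregate. For every power variogram with $H<1$ the correction to $cu$ is of larger order than the scale $u^{1/2}$ of the residual.

\subsection{Bounds that are free of the number of sites}

Let $f\ne0$ have finite support $\{s_i\}$, and regard $\ell$ as a function of the vector $(f_i)=\{f(s_i)\}$. Operations on vectors are componentwise. Define
\[
m_f(\{s_i\})=f_i\,\partial_i\ell(f)/\ell(f),\qquad
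J_{ij}=-f_if_j\,\partial_i\partial_j\ell(f)/\ell(f)\ge0\quad(i\ne j).
\]
By homogeneity $m_f$ is a probability measure, and
\[
\cE_f(v):=\langle fv,\nabla^2\ell(f)\,fv\rangle/\ell(f)=\sum_{i<j}J_{ij}(v_i-v_j)^2 .
\]
Put $\sigma_f^2(h)=\sup_v\{2\cov_{m_f}(h,v)-\cE_f(v)\}$, the supremum being over all vectors $v$. These quantities are unchanged when $f$ is multiplied by a positive constant.

\begin{lemma}\label{le:poincare}
Let $\gamma'>\nu/2$. There is a constant $C$ such that, for every finitely supported $f\neq0$,

$(i)$ $\iint|v(s)-v(s')|^{3/2}m_f(ds)\,m_f(ds')\le C\,\cE_f(v)^{3/4}$ for all $v$, and $\sigma_f^2(h)\le C\|h\|_\infty^2$;

$(ii)$ $\sum_{i<j}J_{ij}|s_i-s_j|^{2\gamma'}\le C$.
\end{lemma}

\begin{lemma}\label{le:smooth}
For every $\epsilon>0$ there is a finite set $\mathcal G\subset C_c^\infty$ such that, for every finitely supported $f\ne0$ and every $h$ with $|h|\le1$,
\[
\sigma_f^2(h)\le\max_{g\in\mathcal G}\{2\cov_{m_f}(h,g)-\cE_f(g)\}+\epsilon .
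\]
If finitely supported functions $f_k$ converge to $\alpha$ in $\mathcal U$, then $m_{f_k}\to m$ weakly, $\cE_{f_k}(g)\to\cE(g)$ for $g\in C_c^\infty$, and $\sigma_{f_k}^2(h)\to\sigma^2(h)$ for $h\in\mathcal H$.
\end{lemma}

The form $\cE_f$ is analogous to the Hessian of the Kantorovich functional in semi-discrete optimal transport. Poincar\'e inequalities for that Hessian, with a finite-dimensional source measure, are due to Kitagawa et al.\ (2019) and Delalande and M\'erigot (2023).

\begin{remark}
Take $\gamma'<1$ in Lemma~\ref{le:poincare}$(ii)$ and pass to a weak subsequential limit along $f_k\to\alpha$. This gives $\cE(g)=\iint\{g(s)-g(s')\}^2J(ds,ds')$ for some measure $J$ off the diagonal, so the precision of $Z$ is a non-local Dirichlet form. Lemma~\ref{le:smooth} also gives $\sigma^2(h_k)\to0$ whenever $h_k\in\mathcal H$, $|h_k|\le1$ and $h_k\to0$ weakly in $L^2(\mu)$. For non-atomic $\mu$ the residual is therefore not a white noise, nor a white noise conditioned to have total zero.
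\end{remark}

The upper bound on the variance comes from an exact inequality. For $\lambda>0$, let $Q$ be the law of a process $X$ and an integer $n\ge0$ given by
\[
Q(dX,n)\propto\frac{(\lambda R)^n}{(n!)^2}\,\Pr(dX).
\]
Given $(X,n)$, draw $n$ independent points $(s_j,y_j)$ from the law $R^{-1}1\{0<y<X(s)\}\,\mu(ds)\,dy$, and let $x=\max_j y_j1_{\{s_j\}}$.

\begin{proposition}\label{pr:variance}
Let $h$ be a bounded Borel function and $\zeta=\int hY\,d\mu$. Then, with $n\sigma_x^2(h)=0$ when $n=0$,
\begin{equation}\label{eq:variance}
E_Q\{n(n-1)\zeta^2\}-\{E_Q(n\zeta)\}^2\le E_Q\{n\,\sigma_x^2(h)\}.
\end{equation}
\end{proposition}

The storms and the added points exclude each other, as do the two species of Widom and Rowlinson (1970). When the storms are integrated out, the law of the points can be represented by a log-concave measure.

\section{Extensions}\label{sec:ext}

Theorem~\ref{th:main} does not cover the Smith process, which fails~\eqref{eq:rough}, or the Schlather and extremal-$t$ processes. The proof of Proposition~\ref{pr:variance} uses only the homogeneity, monotonicity, convexity and smoothness of $\ell$, but the matching lower bound uses~\eqref{eq:CM} for all smooth $g$.

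The theorem centres $X$ at its conditional mean. We do not claim that $a_s(x)$ can be replaced by $\alpha(s)x$ in the absence of symmetry. Proposition~\ref{pr:tail} suggests that the difference can be of order about $x^{d/(d+H)}$, but we have not proved this. Finally, the theorem concerns weighted averages of the residual, and for non-atomic $\mu$ it says nothing about its value at a single site.

\section{Appendix}

Constants $C$ may change from line to line, and never depend on $u$, $\lambda$, $f$ or the number of sites. After the proof of Proposition~\ref{pr:profile} we replace $\mu$ by $c\mu$. This multiplies $R$ by $c$ and $Z_R$ by $c^{1/2}$, and leaves $m$, $\cE$ and $\sigma^2$ unchanged. From then on $c=\ell(\alpha)=1$ and $L\ge1$.

\subsection{Proof of Lemma~\ref{le:radial}}

The process $X$ is bounded, and for each $K$ only finitely many storms have $r\le K\max W$. So $X$ is continuous and $N$ is finite.

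$(i)$ If $\ell(X)>v$, put $f=vX/\ell(X)$ and $b_j=\lfloor\sup_{S_j}f\rfloor$. By~\eqref{eq:survivor}, $0\le b_j\le v$. Every storm has $r\ge\max_jb_j\inf_{S_j}W$. For the fixed vector $(b_j)$, the mean of this maximum is at least $\ell(f)-\epsilon v-\theta_S=(1-\epsilon)v-\theta_S$. Summing the Poisson void probabilities over the at most $(v+1)^k$ possible vectors gives the bound.

$(ii)$ Given storms $(r_i,W_i)$, $i\le n$, form the active set exactly when each attains their minimum $X$ somewhere and no other storm has $r\le\max XW$. By the Mecke formula, the active set has law $e^{-\ell(X)}\Theta$, where
\[
\Theta=\sum_{n\ge1}\frac1{n!}\,1\{\text{all $n$ storms are active}\}\prod_{i=1}^n dr_i\Pr(dW_i).
\]
On $\{N=n\}$, the measure $\Theta$ is homogeneous of degree $n$ under a common scaling of the $r_i$. Hence $\Theta=R^{N-1}dR\,\rho(d\omega)$, which gives the stated law.

Given $\omega$, the variable $\ell(X)=RL$ is gamma with shape $N$ and unit rate. So $E(1-t)^{-N}=Ee^{t\ell(X)}$, which is finite for all $t<1$ by $(i)$. Since $y^N/N!\le z^Ne^{y/z}$, we have for any set $A$ of shapes and any $z>1$
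\begin{equation}\label{eq:pbound}
u\,p(u)P_u(A)=E\big\{(uL)^Ne^{-uL}/\Gamma(N);A\big\}\le E\big\{Nz^Ne^{-uL(1-1/z)};A\big\}<\infty .
\end{equation}

\subsection{Proof of Proposition~\ref{pr:profile}}

By~\eqref{eq:survivor}, $c>0$ and a minimising sequence $f_k$ is bounded. Let $f$ be a subsequential limit in $\mathcal U$. Dominated convergence gives $\ell(f)=c$ and $\int(f_k-f)_+d\mu\to0$. Thus $\int f\,d\mu\ge1$, with equality by the definition of $c$. So $f$ is a minimiser, and the subsequence converges in $L^1(\mu)$.

Let $f_1,f_2$ be minimisers. Then $\ell(f_1+f_2)\ge2c=\ell(f_1)+\ell(f_2)$, so $\max(f_1+f_2)w=\max f_1w+\max f_2w$ for almost every value $w$ of $W$. By full support and continuity this holds for every positive continuous $w$. Thus $f_1w$ and $f_2w$ have a common maximiser.

For $g\in C(S)$, the two convex functions $t\mapsto\log\max f_je^{tg}$ therefore share a subgradient at every $t$. So they differ by a constant, which is $\log(\max f_1/\max f_2)$ and does not depend on $g$. Since $f_j(s)=\inf_w\max(f_jw)/w(s)$, the functions $f_1$ and $f_2$ are proportional, and hence equal.

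If $\alpha=0$ on a set of positive measure, take a compact subset $A$ with $\mu(A)>0$. As $t\downarrow0$,
\[
\ell(\alpha+t1_A)\le c+E(t\max W-M_\alpha)_+=c+o(t).
\]
The integral of $\alpha+t1_A$ is $1+t\mu(A)$, which contradicts minimality.

\subsection{Proof of Proposition~\ref{pr:first}}

Bound~\eqref{eq:pbound} gives $p(u)\le e^{-u+o(u)}$. If $L\ge1+\epsilon$ almost surely, it would give $p(u)=O(e^{-u(1+\epsilon/2)})$. This is impossible, since $\Pr(R\ge u)\ge\Pr(X\ge u\alpha)=e^{-u}$. So $\rho(L<1+\epsilon)>0$ for all $\epsilon>0$, and $p(u)\ge e^{-u+o(u)}$.

Now apply~\eqref{eq:pbound} to $\{L>1+\epsilon\}$ with $z$ large. Apply it to $\{N>\epsilon u\}$ with $z=2$, noting that $E(N2^N;N>\epsilon u)=O(e^{-2u})$. Both events have exponentially small $P_u$-probability.

For fixed $x$, the set $\{L\le1+\epsilon,\ N\le\epsilon u\}$ therefore has probability tending to one under both $P_u$ and $P_{u+x}$. On this set the ratio of the integrands defining $p(u+x)$ and $p(u)$ is $(1+x/u)^{N-1}e^{-xL}=e^{-x+O(\epsilon)}$. So $p(u+x)/p(u)\to e^{-x}$. Karamata's theorem, applied to $p\circ\log$, gives $\Pr(R>u)\sim p(u)$, and the limit for the excess follows.

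\subsection{Proof of Lemma~\ref{le:poincare}}

Take $\ell(f)=1$, so that $1/\theta_S\le\max f\le1$. Write $W^i=W(s_i)$, and let $\tau$ be the index maximising $f_iW^i$. Then $f_i\partial_i\ell(f)=E(M_f;\tau=i)$. Multiplying $f_j$ by $e^\epsilon$ shows that
\begin{equation}\label{eq:ties}
J_{ij}=\lim_{\epsilon\downarrow0}\epsilon^{-1}E\big(M_f;\ \tau=i,\ f_jW^j>e^{-\epsilon}M_f\big).
\end{equation}

$(i)$ Let $U'$ be an independent copy of $U$, and put $B=\|U\|_\infty+\|U'\|_\infty$. For $0\le t\le\pi/2$, the process $U\cos t+U'\sin t$ has the law of $U$. Let $M(t)$ and $\tau(t)$ be the corresponding values of $M_f$ and $\tau$. Then $C^{-1}e^{-B}\le M(t)\le e^B$.

The function $\log M(t)$ is a maximum of finitely many shifted sinusoids. By non-singularity, $\tau(t)$ almost surely changes at finitely many times $t_k$, and at each of them exactly two curves cross transversally. Let $\delta_k>0$ be the jump of $(\log M)'$ at $t_k$. Between these times the first two derivatives of $\log M$ are bounded by $B$, so $\sum_k\delta_k\le4B$.

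Let $\Delta_k$ be the jump of $v_{\tau(t)}$ at $t_k$, and put
\[
\Sigma=\sum_kM(t_k)\Delta_k^2/\delta_k .
\]
Next to a change between $i$ and $j$, the event in~\eqref{eq:ties} holds on an interval of length $\{1+o(1)\}\epsilon/\delta_k$. Integrating over $t$ and using Fatou's lemma gives $E\Sigma\le(\pi/2)\cE_f(v)$.

By the Cauchy--Schwarz inequality, $|v_{\tau(0)}-v_{\tau(\pi/2)}|^2\le CBe^B\Sigma$. The two ends of the path are independent, so the double integral in $(i)$ equals
\[
E\big\{M(0)M(\pi/2)\,|v_{\tau(0)}-v_{\tau(\pi/2)}|^{3/2}\big\}\le CE(e^{4B}\Sigma^{3/4})\le C(E\Sigma)^{3/4},
\]
by H\"older's inequality. It follows that $\cov_{m_f}(h,v)\le C\|h\|_\infty\cE_f(v)^{1/2}$, which bounds $\sigma_f^2(h)$.

$(ii)$ For $g\in C_c^\infty$, formula~\eqref{eq:CM} gives
\[
\sum_if_ig(s_i)\,\partial_i\ell(fe^{tg})=E\big[M_f\,g(s_\tau)\exp\{-tg(s_\tau)+t\hat g-t^2\|g\|_U^2/2\}\big].
\]
Differentiating at $t=0$ yields $\cE_f(g)\le E\{M_f\,g(s_\tau)\hat g\}$.

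Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$, equal to one on $[0,1]^d$ and supported in $(-1,2)^d$. For $0<\delta\le1$ and $z\in\mathbb Z^d$, let $g_z(s)=\chi(s/\delta-z)$. Then $\|g_z\|_U\le C\delta^{-\nu}$. At most $C\delta^{-d}$ of these functions are non-zero on $S$, and at most $3^d$ are non-zero at any point. Hence
\[
\sum_z\cE_f(g_z)\le3^dE\big(M_f\max_z|\hat g_z|\big)\le C\delta^{-\nu}\{\log(2/\delta)\}^{1/2}.
\]
If $|s_i-s_j|>2d^{1/2}\delta$, then some $g_z$ equals one at $s_i$ and zero at $s_j$. So the same bound holds for the sum of $J_{ij}$ over such pairs. Summing over dyadic $\delta$ proves $(ii)$, since $2\gamma'>\nu$.

\subsection{Proof of Lemma~\ref{le:smooth}}

Fix $\nu/2<\gamma'<\gamma<H$. Take $\ell(f)=1$ and centre $h$, so that $m_f(h)=0$ and $|h|\le2$. Define
\[
(\cL v)_i=\frac{d}{dt}\Big|_{t=0}\log\partial_i\ell(fe^{tv})=\frac{1}{m_f(\{s_i\})}\sum_{j\neq i}J_{ij}(v_i-v_j).
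\]
Then $m_f(\cL v)=0$ and $m_f(v\cL v)=\cE_f(v)$ for every $v$. By Lemma~\ref{le:poincare}$(i)$ there is a unique $v$ with $\cL v=h$ and $m_f(v)=0$, and it satisfies
\[
\sigma_f^2(h)=m_f(hv)=\cE_f(v)\le C,\qquad m_f(|v|^{3/2})\le C .
\]
We shall replace $v$ by a H\"older function, obtained from two non-linear problems.

\emph{Step 1: a concavity inequality.} The derivative $\partial_i\ell(e^\psi)$ is the probability, under the Gaussian law $W^i\,d\Pr$, that $\psi_i+\log W^i\ge\psi_j+\log W^j$ for all $j$. This constraint is jointly convex in $(\psi,U)$. Marginals of log-concave functions are log-concave (Pr\'ekopa, 1973), so $\log\partial_i\ell(e^\psi)$ is concave in $\psi$. Thus, for every positive vector $x$,
\begin{equation}\label{eq:concave}
\cL(\log x-\log f)\ge\log\nabla\ell(x)-\log\nabla\ell(f).
\end{equation}

\emph{Step 2: a perturbed problem.} For $0\le t\le1/4$, put
\[
q_t=(1+th)\nabla\ell(f),\qquad\phi(t)=\max\{\langle q_t,x\rangle:x\ge0,\ \ell(x)=1\}.
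\]
Then $\phi(0)=1$ and $\phi\le3/2$. Since $\partial_i\ell=0$ where $x_i=0$, a maximiser is strictly positive. After multiplication by $\phi(t)$ it solves $\nabla(\ell^2/2)(x_t)=q_t$.

The Hessian of $\ell^2/2$ at $x$ in the direction $xw$ is $\ell(x)^2\{\cE_x(w)+m_x(w)^2\}$. It is positive definite by Lemma~\ref{le:poincare}$(i)$. So $x_t$ is unique and smooth in $t$, with $x_0=f$. As $\phi(t)^2/2$ is the Legendre transform of $\ell^2/2$ at $q_t$, its first derivative at zero is $m_f(h)=0$. Its second derivative is
\[
\phi(t)^2\{\sigma_{x_t}^2(h_t)+m_{x_t}(h_t)^2\}\le C,\qquad h_t=h/(1+th).
\]
Hence $\phi(t)\le1+Ct^2$.

\emph{Step 3: a H\"older approximate solution.} Fix $t\in(0,1/4]$. Let $\mathcal K$ be the event that the $\gamma$-H\"older seminorm of $\log W$ is at most $k$. Choose $k=k(t)$ so that $E(\max W;\mathcal K^c)\le t^2$. Put $\tilde\ell(x)=E(M_x;\mathcal K)$. Then $\tilde\ell\ge(1-t^2)\ell$ by~\eqref{eq:survivor}. Ties have probability zero, so $\tilde\ell$ is differentiable, and $0\le\nabla\tilde\ell\le\nabla\ell$.

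Let $x'$ maximise $\langle q_t,x\rangle$ subject to $x\geq0$ and $\tilde\ell(x)=1$. As before $x'>0$. The Lagrange condition and homogeneity give
\[
\nabla\tilde\ell(x')=q_t/\langle q_t,x'\rangle\ge(1-t^2)\,q_t/\phi(t)>0 .
\]
In particular, each index $i$ maximises $x_i'W^i$ for some $W$ in $\mathcal K$. Therefore $\log x_j'-\log x_i'\le k|s_i-s_j|^\gamma$ for all $i,j$.

By~\eqref{eq:concave} and Step 2, $\cL(\log x'-\log f)\ge th-Ct^2$. The difference between the two sides is non-negative and has $m_f$-mean $Ct^2$, so
\[
m_f\big(|\cL(\log x'-\log f)-th|\big)\le2Ct^2 .
\]
Repeat the construction with $q_0$ in place of $q_t$, keeping $\mathcal K$. This gives $x''$ with the same H\"older bound and $m_f(|\cL(\log x''-\log f)|)\le2Ct^2$. Thus $g=(\log x'-\log x'')/t$ has $\gamma$-H\"older seminorm at most $2k/t$, and
\[
m_f(|\cL g-h|)\le Ct .
\]

\emph{Step 4: truncation.} We test against truncations, as in elliptic theory with $L^1$ data (Boccardo and Gallou\"et, 1989). Let $T_K$ be truncation to $[-K,K]$. Then $\cE_f(T_Kw)\le m_f(T_Kw\cdot\cL w)$ for every $w$.

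Add a constant to $g$ so that $w=g-v$ has median zero under $m_f$. Then $\cE_f(T_1w)\le Ct$, and Lemma~\ref{le:poincare}$(i)$ gives $m_f(|T_1w|)\le Ct^{1/2}$. Take $K=t^{-1/3}$ and $\bar g=T_Kg$. Since $|\bar g-T_Kv|\le2K|T_1w|$,
\[
m_f(|\bar g-v|)\le C(Kt^{1/2}+K^{-1/2})\le Ct^{1/6}.
\]
Also $\cE_f(\bar g)\le m_f(h\bar g)+CKt$. Together these give
\[
2m_f(h\bar g)-\cE_f(\bar g)\ge\sigma_f^2(h)-Ct^{1/6}.
\]

Choose $t$ with $Ct^{1/6}\le\epsilon/2$. The function $\bar g$ extends to $\R^d$ with the same supremum and H\"older bounds, and these depend only on $t$. By mollification and the Arzel\`a--Ascoli theorem, all such functions are approximated to any given accuracy, in the $\gamma'$-H\"older norm on $S$, by a finite subset of $C_c^\infty$. By Lemma~\ref{le:poincare}$(ii)$, $\cE_f^{1/2}$ is at most a constant times that norm. This proves the first assertion.

\emph{Step 5: continuity.} By~\eqref{eq:CM}, for $f\in\mathcal U$ and $g\in C_c^\infty$,
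\begin{equation}\label{eq:analytic}
\ell(fe^{tg})=E\big[M_f\exp\{t\hat g-t^2\|g\|_U^2/2\}\big].
\end{equation}
If $f\to\alpha$ in $\mathcal U$, then $M_f\to M_\alpha$ in $L^2$. So~\eqref{eq:analytic} and its derivatives in $t$ converge locally uniformly.

For finitely supported $f$, the first two derivatives at zero are $\ell(f)m_f(g)$ and $\ell(f)\{\cE_f(g)+m_f(g^2)\}$. For $f=\alpha$ they are $m(g)$, by minimality, and $\cE(g)+m(g^2)$. Hence $m_{f_k}\to m$ weakly and $\cE_{f_k}(g)\to\cE(g)$. For $h\in\mathcal H$ we then have $\cov_{m_{f_k}}(h,g)\to\cov_m(h,g)$. This gives $\liminf\sigma_{f_k}^2(h)\ge\sigma^2(h)$, and the first assertion gives $\limsup\sigma_{f_k}^2(h)\le\sigma^2(h)$.

\subsection{Proof of Proposition~\ref{pr:variance}}

We use the following inequality of Brascamp and Lieb (1976). If a probability density on $\R^D$ is proportional to $e^{-\Psi}$, where $\Psi\in C^2$ has positive definite Hessian, then for square integrable $F\in C^1$
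\begin{equation}\label{eq:BL}
\var F\le E\sup_w\{2\langle\nabla F,w\rangle-\langle w,\nabla^2\Psi\,w\rangle\}.
\end{equation}

Let $\Pi_\mu=\sum_{n\ge0}(n!)^{-1}\prod_{j\le n}\mu(ds_j)\,dy_j$, with $y_j>0$. By~\eqref{eq:survivor}, the law of the points under $Q$ is proportional to $(\lambda^n/n!)\,e^{-\ell(x)}\,\Pi_\mu$. The left side of~\eqref{eq:variance} equals
\begin{equation}\label{eq:factorial}
E\sum_{i\ne j}h(s_i)h(s_j)-\Big\{E\sum_jh(s_j)\Big\}^2 .
\end{equation}
So~\eqref{eq:variance} involves only functionals of the points that are invariant under a common scaling of the $y_j$.

\emph{Step 1: a log-concave representation.} Suppose first that $\mu$ consists of $D$ atoms with masses $\mu_i$, and regard $x$ and $h$ as vectors in $\R^D$. For $q\ge3$ put $A(x)=\{\ell(x_+)/\lambda\}^q$. This function is convex on $\R^D$.

It is also $C^2$. Indeed, $\partial_i\ell$ is a non-singular normal distribution function evaluated at $\{\log(x_i/x_j)\}_{j\ne i}$. So, while $\max x$ stays away from zero and infinity, every first or second derivative of $\ell$ involving the index $i$ vanishes faster than any power of $x_i$ as $x_i\downarrow0$. The other derivatives converge to those of the model without that site. Points where $x_+=0$ are handled by homogeneity of degree $q>2$.

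Let $Q_q$ be the law proportional to $e^{-A(x)}\Pi_\mu$. Polar coordinates in $(y_j)$ show two things. First, the law of the scale-invariant functionals under $Q_q$ is their law under $Q$ reweighted by $\Gamma(1+n/q)$. Second, given $n\ge1$, $A$ is independent of these functionals and has mean $n/q$.

For $F\ge0$,
\begin{equation}\label{eq:lift}
\int F(x)\,d\Pi_\mu=\Big(\prod_i\mu_i\Big)\int_{\R^D}F(x_+)\,e^{\langle\mu,x\rangle}\,dx ,
\end{equation}
since both sides give mass $e^{\langle\mu,b\rangle}$ to $\{x\le b\}$ for every $b\ge0$. Apply~\eqref{eq:lift} to $(1+th)\mu$ for small $t$, and change variables:
\[
\int\prod_{j\le n}\{1+th(s_j)\}\,e^{-A}\,d\Pi_\mu=\Big(\prod_i\mu_i\Big)\int_{\R^D}\exp\Big\{\langle\mu,x\rangle-A\Big(\frac{x}{1+th}\Big)\Big\}dx .
\]
Take logarithms and differentiate twice at $t=0$. The left side gives~\eqref{eq:factorial} under $Q_q$. The right side gives $\var F_1-EF_2$ under the log-concave density proportional to $e^{\langle\mu,x\rangle-A(x)}$, where
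\[
F_1=\langle hx,\nabla A\rangle,\qquad F_2=\langle hx,\nabla^2A\,hx\rangle+2\langle h^2x,\nabla A\rangle .
\]

\emph{Step 2: cancellation.} We have $\nabla F_1=h\nabla A+\nabla^2A\,hx$. Substituting $w+hx$ for $w$ gives
\[
\sup_w\{2\langle\nabla F_1,w\rangle-\langle w,\nabla^2A\,w\rangle\}=F_2+\sup_w\{2\langle h\nabla A,w\rangle-\langle w,\nabla^2A\,w\rangle\}.
\]
Only coordinates with $x_i>0$ contribute to the last supremum. Writing $w=xv$ on these, it equals
\[
qA\sup_v\{2m_x(hv)-\cE_x(v)-(q-1)m_x(v)^2\}=qA\Big\{\sigma_x^2(h)+\frac{m_x(h)^2}{q-1}\Big\}.
\]

Apply~\eqref{eq:BL} with $\Psi=A-\langle\mu,x\rangle+\epsilon|x|^2$, noting that the added term only lowers the supremum. Let $\epsilon\downarrow0$. This is allowed because all integrands grow polynomially and the density has exponential tails. By~\eqref{eq:lift} and the polar decomposition, \eqref{eq:factorial} under $Q_q$ is at most
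\[
E_{Q_q}\big[n\{\sigma_x^2(h)+m_x(h)^2/(q-1)\}\big].
\]
Now let $q\to\infty$. Since $\ell(x)\ge\max_jy_j$, we have
\begin{equation}\label{eq:dominate}
\int e^{-\ell(x)}\,dy_1\cdots dy_n\le n! .
\end{equation}
So dominated convergence applies and gives~\eqref{eq:variance}.

\emph{Step 3: general $\mu$.} The normalising constant of $Q$, and each unnormalised expectation in~\eqref{eq:variance}, has the form $\sum_n(\lambda^n/n!)\int k_n\,d\mu^{\otimes n}$. The kernels $k_n$ are measurable and do not depend on $\mu$. By~\eqref{eq:dominate} and Lemma~\ref{le:poincare}$(i)$ they are bounded by a constant times $1+n^2$.

Replace $\mu$ by $\mu(S)$ times the empirical measure of an independent sample from $\mu/\mu(S)$. By the strong law for $V$-statistics, each series converges almost surely to its value at $\mu$. Inequality~\eqref{eq:variance} passes to the limit.

\subsection{Proof of Theorem~\ref{th:main}}

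The function $\alpha$ is a limit in $\mathcal U$ of finitely supported functions: keep one maximiser of $\alpha$ in each set of a fine finite closed cover of $S$. By Lemmas~\ref{le:poincare} and~\ref{le:smooth}, $\sigma^2$ is a finite limit of quadratic forms. If $h$ is not almost everywhere constant, then $\cov_m(h,g)\ne0$ for some $g$, because $\alpha>0$ almost everywhere. So $\sigma^2(h)>0$.

Under $P_u$ we have $Z_R(h)=u^{1/2}(\zeta-E_u\zeta)$, where $\zeta=\int hY\,d\mu$ and $|\zeta|\le\|h\|_\infty$.

\emph{Step 1: the variance under $Q$.} Let $\lambda\to\infty$. Under $Q$, the density of $R$ is proportional to $I_0\{2(\lambda r)^{1/2}\}p(r)$, where $I_j$ denotes the modified Bessel function. Given $R=r$, the shape has law $P_r$. We use the classical expansions $I_0(y)\sim e^y(2\pi y)^{-1/2}$ and $I_1(y)/I_0(y)=1-1/(2y)+O(y^{-2})$.

Since $2(\lambda r)^{1/2}-r=\lambda-(r^{1/2}-\lambda^{1/2})^2$, Proposition~\ref{pr:first} gives $R/\lambda\to1$ in $L^2(Q)$. It also gives $L\to1$, $N/\lambda\to0$ and $\zeta\to m(h)$ in $Q$-probability. From the series for $I_0$,
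\begin{equation}\label{eq:bessel}
E_Q(n^2\mid X)=\lambda R,\qquad E_Q(n\mid X)=(\lambda R)^{1/2}-\delta(\lambda R),
\end{equation}
where $\delta$ is bounded and tends to $1/4$ at infinity. In particular $n/\lambda\to1$ in $L^2(Q)$.

Next, $x/R\to\alpha$ in $\mathcal U$ in $Q$-probability. To see this, fix a positive continuous $w$ and $0<b<\max\alpha w$. On one side, $\max xw/R\le\max Yw\to\max\alpha w$. On the other, $\mu(\alpha w>b)>0$, since otherwise $\min(\alpha,b/w)$ would be a second minimiser. So each of the $n$ points satisfies $y_jw(s_j)>bR$ with conditional probability
\[
\int(Y-b/w)_+\,d\mu\to\int(\alpha-b/w)_+\,d\mu>0 .
\]
This proves the claim.

By Lemmas~\ref{le:poincare} and~\ref{le:smooth}, the right side of~\eqref{eq:variance} is therefore $\lambda\{\sigma^2(h)+o(1)\}$. By~\eqref{eq:bessel},
\begin{align*}
E_Q\{n(n-1)\zeta^2\}&=\lambda\{E_Q(R\zeta^2)-m(h)^2+o(1)\},\\
\{E_Q(n\zeta)\}^2&=\lambda\big[\{E_Q(R^{1/2}\zeta)\}^2-m(h)^2/2+o(1)\big].
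\end{align*}
Hence
\begin{equation}\label{eq:Qvar}
\limsup_{\lambda\to\infty}\var_Q(R^{1/2}\zeta)\le\sigma^2(h)+m(h)^2/2 .
\end{equation}
The same computation, using only that $\zeta$, $\delta$ and $\sigma_x^2(h)$ are bounded, gives $\var_Q(R^{1/2}\zeta)\le C\|h\|_\infty^2$ for large $\lambda$, uniformly in $h$.

\emph{Step 2: from $Q$ to $P_u$.} By continuity we can choose $\lambda=\lambda(u)\sim u$ with $E_QR^{1/2}=u^{1/2}$. Put $z=R^{1/2}-u^{1/2}$. Taking $h=1$ in~\eqref{eq:Qvar} gives
\begin{equation}\label{eq:half}
E_Qz^2\le1/2+o(1).
\end{equation}
Let $A_u=\{L\le1+\epsilon_u,\ N\le\epsilon_uu\}$. Here $\epsilon_u\ge u^{-1/4}$ tends to zero so slowly that $P_u(A_u)\to1$ and $Q(A_u)\to1$.

Under $Q$, the pair $(\omega,z)$ has law $C_u\,k_u(\omega,z)\,P_u(d\omega)\,dz$, where $C_u$ is a normalising constant and
\[
k_u=\Big(1+\frac{z}{u^{1/2}}\Big)^{2N-1}e^{-L(2zu^{1/2}+z^2)}\,\frac{I_0\{2\lambda^{1/2}(u^{1/2}+z)\}}{I_0\{2(\lambda u)^{1/2}\}} .
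\]
Put $\beta(\omega)=(2N-1)u^{-1/2}-2Lu^{1/2}+2\lambda^{1/2}$. Uniformly in $\omega$ and for bounded $z$,
\begin{equation}\label{eq:kernel}
\log k_u=\beta z-Lz^2+O(N/u)+o(1).
\end{equation}
On $A_u$ this is $\beta z-z^2+o(1)$. Thus the conditional variance of $z$ already uses up the bound~\eqref{eq:half}, and we now deduce that $\beta\to0$.

Let $\psi_K(\beta)$ be the second moment of the density proportional to $e^{\beta z-z^2}$ on $[-K,K]$. It is increasing in $|\beta|$, because $\cosh(\beta z)$ has a monotone likelihood ratio in $|z|$. It tends to $1/2+\beta^2/4$ as $K\to\infty$. By~\eqref{eq:half} and~\eqref{eq:kernel}, for $\epsilon>0$,
\[
\tfrac12+o(1)\ge\psi_K(0)\,Q(|z|\le K)+\{\psi_K(\epsilon)-\psi_K(0)\}\,Q(|\beta|>\epsilon,\ |z|\le K).
\]
Also $Q(|z|>K)\le K^{-2}$ for large $u$. Letting $u\to\infty$ and then $K\to\infty$ gives $Q(|\beta|>\epsilon)\to0$. Consequently
\[
1-K^{-2}-o(1)\le Q(A_u,\ |\beta|\le\epsilon,\ |z|\le K)\le\{1+o(1)\}\,C_u\pi^{1/2}e^{\epsilon^2/4},
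\]
so that $\liminf C_u\pi^{1/2}\ge1$.

The law of $\omega$ under $Q$ has density $C_u\int k_u\,dz$ with respect to $P_u$. For every $\beta$ we have $\int_{-K}^Ke^{\beta z-z^2}dz\ge\int_{-K}^Ke^{-z^2}dz$. So this density is at least $1-o(1)$, uniformly on $A_u$. By~\eqref{eq:kernel} it is also bounded away from zero on $\{L\le2,\ N\le u\}$, whose complement has exponentially small $P_u$-probability.

Adding a constant to $h$ changes neither $Z_R(h)$ nor $\sigma^2(h)$, so assume $m(h)=0$. With $b_u=E_Q(R^{1/2}\zeta)$,
\[
u^{1/2}\zeta-b_u=(R^{1/2}\zeta-b_u)-z\zeta .
\]
By Proposition~\ref{pr:profile}, $\zeta\to0$ uniformly on $A_u$. Step 1 and the two density bounds give, for large $u$,
\begin{equation}\label{eq:Pvar}
E_u\{(u^{1/2}\zeta-b_u)^2;A_u\}\le\sigma^2(h)+o(1),\qquad E_u(u^{1/2}\zeta-b_u)^2\le C\|h\|_\infty^2 .
\end{equation}
So $Z_R(h)$ is bounded in $L^2(P_u)$. Any subsequential limit in law $V$ has mean zero and $EV^2\le\sigma^2(h)$.

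\emph{Step 3: the matching lower bound.} We argue as in the convolution theorem of H\'ajek (1970). Fix $g\in C_c^\infty$, and replace $U_i$ by $U_i-tg$ in every active storm. This replaces $X$ by $Xe^{tg}$, and every storm in the collection stays active. It multiplies $R$ by $\kappa_t=\int Ye^{tg}d\mu$. The new shape $\omega_t$ has $L_t=\ell(Ye^{tg})/\kappa_t$ in place of $L$.

Applying~\eqref{eq:CM} to each storm in $\Theta=R^{N-1}dR\,\rho(d\omega)$ gives, for $F\ge0$,
\begin{equation}\label{eq:quasi}
E_uF(\omega)=E_u\{F(\omega_t)e^{\Lambda(t)}\},
\end{equation}
where
\[
\Lambda(t)=t\sum_{i\le N}\hat g(U_i)-\tfrac12Nt^2\|g\|_U^2-N\log\kappa_t-u(L_t-L).
\]

We have $\Lambda''(t)=-uL_t''+O(N)$. By Proposition~\ref{pr:profile} and~\eqref{eq:analytic}, $L_t''\to\cE(g)$ uniformly on $A_u$ as $u\to\infty$ and $t\to0$. Put $\Delta_u=u^{-1/2}\Lambda'(0)$ and $\kappa=\cov_m(h,g)$. For fixed $\theta\in\R$ and $t=\theta u^{-1/2}$, uniformly on $A_u$,
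\[
\Lambda(t)=\theta\Delta_u-\theta^2\cE(g)/2+o(1),\qquad u^{1/2}\{\zeta(\omega_t)-\zeta(\omega)\}=\theta\kappa+o(1).
\]

We may take $\epsilon_u$ so that the set $A_u'$, defined with $\epsilon_u/2$ in its place, also has $P_u$-probability tending to one. Since $L_t/L=1+O(u^{-1/2})$, $\omega\notin A_u$ implies $\omega_t\notin A_u'$ for large $u$. So~\eqref{eq:quasi} gives $E_u(e^{\Lambda(t)};A_u^c)\to0$. It also shows that $E_u(e^{\theta\Delta_u};A_u)$ stays bounded for every $\theta$, which yields tightness of $\Delta_u$ and uniform integrability of these exponentials.

Along a further subsequence, $\{Z_R(h),\Delta_u\}$ converges in law to $(V,\Delta)$. Then~\eqref{eq:quasi} becomes
\[
E\varphi(V)=E\big\{\varphi(V+\theta\kappa)\,e^{\theta\Delta-\theta^2\cE(g)/2}\big\}
\]
for bounded Lipschitz $\varphi$. Taking $\varphi=1$ shows that $\Delta$ is centred normal with variance $\cE(g)$. By truncation we may take $\varphi$ to be the identity, and differentiating at $\theta=0$ gives $E(V\Delta)=-\kappa$. Hence
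\[
0\le E(V+\Delta)^2=EV^2-\{2\cov_m(h,g)-\cE(g)\}.
\]
The supremum over $g$ of the term in braces is $\sigma^2(h)$, and $EV^2\le\sigma^2(h)$. So $EV^2=\sigma^2(h)$, and $V$ can be coupled arbitrarily closely in mean square with a centred normal variable. Thus $V$ is centred normal with variance $\sigma^2(h)$, whatever the subsequence.

\emph{Step 4: the remaining statements.} The Cram\'er--Wold device gives convergence of the finite-dimensional distributions under $P_u$. Integrating over $R>u$ and using Proposition~\ref{pr:first} gives~\eqref{eq:limit}.

Apply the second bound in~\eqref{eq:Pvar} to $\cos(\xi\cdot s)$ and $\sin(\xi\cdot s)$. It shows that the $H^{-r'}$ norm of $Z_R$ is bounded in $L^2(P_u)$ for $d/2<r'<r$. Since $Z_R$ is supported on the compact set $S$, Rellich's theorem gives tightness in $H^{-r}$. The finite-dimensional distributions identify the limit, and integration over $R>u$ gives the same limit under that conditioning.

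\subsection{Proof of Proposition~\ref{pr:tail}}

For the upper bound, use $R\le\ell(X)$ and Lemma~\ref{le:radial}$(i)$ with sets of diameter $\delta=u^{-1/(d+H)}$. We may take $k\le C\delta^{-d}$ and $\epsilon\le C\delta^\gamma$ for any $\gamma<H$.

For the lower bound, fix a small $\eta>0$ and put $\delta=u^{-1/(d+H-3d\eta)}$ and $\epsilon=\delta^H$. Condition on $X\ge u\alpha$, an event of probability $e^{-u}$. The storms then form a Poisson process on $\{r\ge uM_\alpha\}$. Let $B_s=\{e^\epsilon\alpha(s)W(s)>M_\alpha\}$. By H\"older's inequality,
\[
\Pr\{X(s)<ue^\epsilon\alpha(s)\mid X\ge u\alpha\}\le u(e^\epsilon-1)E(M_\alpha;B_s)\le Cu\epsilon\Pr(B_s)^{1-\eta}.
\]

Consider the grid $\Gamma=S\cap(y+3\delta\mathbb Z^d)$. For $s\in\Gamma$, let $p_s$ be the probability that $s$ is the unique maximiser of $\alpha W$ on $\Gamma$, so that $\sum_sp_s\le1$. Put $g_s=\chi\{(\cdot-s)/\delta\}$, with $\chi$ as in the proof of Lemma~\ref{le:poincare}. On $B_s$, the site $s$ is the unique maximiser of $\alpha We^{\epsilon g_s}$ on $\Gamma$.

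Since $\nu=H$, we have $\|\epsilon g_s\|_U\le C$. So~\eqref{eq:CM} and H\"older's inequality give $\Pr(B_s)\le Cp_s^{1-\eta}$. Therefore $\sum_{s\in\Gamma}\Pr(B_s)^{1-\eta}\le C\delta^{-2d\eta}$. Integrating over $y\in[0,3\delta)^d$ gives
\[
E\big[\mu\{s:X(s)<ue^\epsilon\alpha(s)\}\mid X\ge u\alpha\big]\le Cu\,\delta^{H+d-2d\eta}\to0 .
\]
As $\alpha$ is bounded, $R>u(1+\epsilon/2)$ with conditional probability tending to one. Hence $\Pr(R>u+u\epsilon/2)\ge e^{-u}/2$ for large $u$. Since $u\epsilon=u^{1-H/(d+H-3d\eta)}$ and $\eta$ is arbitrary, the result follows.

\end{document}
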